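\documentclass[runningheads]{llncs}
\usepackage{times}
\usepackage{amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\keywordname\enspace\ignorespaces#1}

\title{Fast recurrence and non-computability in tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Durand and Romashchenko constructed a tile set whose tilings are all quasiperiodic and non-computable. We determine, up to a factor $\sqrt{\log\log\log n}$, how fast patterns can recur under such local rules. We construct a tile set with only non-computable tilings, in each of which every $n\times n$ pattern recurs in every square of side $O(n\sqrt{\log\log n})$. The same bound can be achieved together with any set of Turing degrees that is the upward closure of a $\mathrm\Pi_1^0$ class. Conversely, if a tile set has even one tiling whose patterns recur within distance $o(n\sqrt{\log\log n/\log\log\log n})$, then it has a computable tiling. In particular, this holds for every tile set that has a linearly repetitive tiling.

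\keywords{Wang tiles, quasiperiodicity function, linear repetitivity, computability, fixed point}
\end{abstract}

\section{Introduction}

Finitely many local constraints can force a tiling of the plane to be very complicated. Berger~\cite{berger} found a tile set that has tilings but no periodic ones. Myers~\cite{myers}, extending the work of Hanf~\cite{hanf}, found a tile set that has tilings but no computable ones. Some regularity is nevertheless unavoidable: a tile set that tiles the plane always has a quasiperiodic tiling, in which each pattern recurs with bounded gaps~\cite{bruno}.

Durand and Romashchenko~\cite{dr15} proved that a tile set can force quasiperiodicity and non-computability simultaneously. They also realised the upward closure of any $\mathrm\Pi_1^0$ class as the set of Turing degrees of the tilings of a tile set with only quasiperiodic tilings. Their later paper~\cite{dr21} extends these results to higher dimensions and to subdynamics.

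Quasiperiodicity comes in degrees, measured by the size of the window in which one is sure to find all $n\times n$ patterns. Aperiodicity is compatible with windows of size $O(n)$, as is shown by tile sets based on primitive substitutions (see~\cite{ollinger} and the discussion in~\cite{salo-torma}). Much less is known for non-computability. Ballier and Jeandel~\cite{ballier-jeandel} proved that the window size has a computable bound whenever all tilings of a tile set are quasiperiodic. The theorems of~\cite{dr15} state no bound, but their proofs give one of the form $n(\log n)^{O(1)}$. We know of no better upper bound in the literature, and of no superlinear lower bound. In this paper we show that non-computability does require superlinear windows, and that the threshold is $n(\log\log n)^{1/2+o(1)}$.

We now fix the terminology. A \emph{Wang tile} is a quadruple of colors, assigned to the left, right, bottom and top sides of a unit square. A \emph{tile set} $\tau$ is a finite set of tiles. A \emph{$\tau$-tiling} is a map $x\colon\Z^2\to\tau$ in which adjacent tiles have the same color on their common side. The \emph{quasiperiodicity function} $Q_x(n)$ is the least $R$ such that every $n\times n$ pattern of $x$ appears inside every $R\times R$ square of $x$; we put $Q_x(n)=\infty$ if there is no such $R$. The tiling is \emph{quasiperiodic} if $Q_x$ is finite everywhere, and \emph{linearly repetitive} if $Q_x(n)=O(n)$. A set $\mathcal A\subseteq\{0,1\}^{\mathbb N}$ is \emph{effectively closed}, or a $\mathrm\Pi_1^0$ class, if it is defined by a computably enumerable list of forbidden prefixes. All logarithms are binary.

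\begin{theorem}\label{thm-main}
There are a tile set $\tau$ and a constant $C$ such that
(i)~$\tau$ tiles the plane,
(ii)~no $\tau$-tiling is computable,
(iii)~every $\tau$-tiling $x$ satisfies
\[
 Q_x(n)\le C\,n\sqrt{\log\log n}\qquad\text{for all } n\ge4 .
\]
\end{theorem}

In particular, each of these tilings has only $O(n^2\log\log n)$ distinct $n\times n$ patterns. Theorem~\ref{thm-main} is a special case of the next statement, which strengthens the second theorem of~\cite{dr15} in the same way.

\begin{theorem}\label{thm-degrees}
For every non-empty effectively closed set $\mathcal A$ there are a tile set $\tau$ and a constant $C$ such that
(i)~the Turing degrees of $\tau$-tilings are exactly the degrees that compute an element of $\mathcal A$,
(ii)~$Q_x(n)\le C\,n\sqrt{\log\log n}$ for every $\tau$-tiling $x$ and all $n\ge4$.
\end{theorem}

The exponent $1/2$ in these theorems is the best possible.

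\begin{theorem}\label{thm-lower}
There is an absolute constant $c>0$ with the following property. If a tile set $\tau$ has no computable tiling, then every $\tau$-tiling $x$ satisfies
\[
 Q_x(n)\ge c\,n\sqrt{\frac{\log\log n}{\log\log\log n}}\qquad\text{for infinitely many } n .
\]
In particular, a tile set that has a linearly repetitive tiling has a computable tiling.
\end{theorem}

Thus non-computability can be forced together with $Q_x(n)=O(n(\log\log n)^\alpha)$ if and only if $\alpha\ge1/2$. We do not know how to remove the remaining factor $\sqrt{\log\log\log n}$ between the two bounds.

The upper bound uses the fixed-point method of Durand, Romashchenko and Shen \cite{drs}. In~\cite{dr15} the zoom factor grows with the rank of a macro-tile, to make room for longer computations, and this growth slows down recurrence. We keep the zoom factor constant, so that a macro-tile performs only a bounded computation. The memory of one Turing machine is spread periodically over all macro-tiles of a given rank, and the rank plays the role of time. Hierarchies with local constraints on each level, including ones with bounded zoom, are studied in much greater generality by Callard, Guillon, Paviet Salomon and Vanier~\cite{cgpv}. Their aim is to obtain such a hierarchy as a projection of tilings. We have to control recurrence in the tilings themselves, so we give a complete construction. It includes a variant of the ``slots'' of~\cite{dr15}, and it uses coprime periods to keep superimposed structures quasiperiodic, as is done, e.g., in~\cite{ballier-jeandel}.

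For the lower bound we find two scales at which a tiling looks alike, and derive a substitution from them. This idea goes back to F.~Durand's theorem on return words~\cite{fabien} and to Priebe's derived Vorono\"{\i} tilings~\cite{priebe}. Those works assume that there are only finitely many derived structures. In our setting two scales agree only approximately, and the main task is to describe a scale by few bits.

Section~\ref{s-fix} constructs a self-simulating tile set that carries data on every level. Section~\ref{s-qp} bounds its quasiperiodicity function when the data are periodic. Section~\ref{s-comp} embeds a computation in periodic data and proves Theorems~\ref{thm-main} and~\ref{thm-degrees}. Section~\ref{s-lower}, which can be read independently, proves Theorem~\ref{thm-lower}.

\section{Self-simulating tilings with a data layer}\label{s-fix}

In this section and the next we fix a tile set $\Delta$ of \emph{data tiles}, a finite alphabet $\Sigma$, and two maps $\inp,\out\colon\Delta\to\Sigma$. A \emph{tower} with zoom factor $N$ and \emph{offsets} $w_0,w_1,\ldots\in\Z^2$ is a sequence of $\Delta$-tilings $c_0,c_1,\ldots$ such that
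\begin{equation}\label{eq-tower}
 \inp(c_{k+1}(z))=\out(c_k(Nz+w_k))\qquad\text{for all } k\ge0,\ z\in\Z^2 .
\end{equation}
Our aim is to store a whole tower in a single tiling.

\subsection{Tile sets defined by a layout}

Fix a deterministic one-tape universal Turing machine $\mathcal U$ with polynomial overhead. Its input is a binary word, consisting of a self-delimiting program followed by its arguments. Fix a finite set $S$ of \emph{shades}. It contains a blank $\square$, the bits $0$ and $1$, the alphabet $\Sigma$, the colors of $\Delta$, and the colors needed to draw space-time diagrams of $\mathcal U$ with Wang tiles.

A \emph{gate} is a non-empty subset of $S^4$, understood as a constraint on the shades of the left, right, bottom and top sides of a cell. A cell is \emph{blank} if its gate is $\{(\square,\square,\square,\square)\}$. The set of gates is finite and is fixed before we choose $N$.

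Let $N=2^\nu$. An \emph{address} is an element of $\{0,\ldots,N-1\}^2$; addresses are added modulo $N$. A \emph{layout} $\gamma$ assigns a gate $\gamma(p,d)$ to each address $p$ and each $d\in\Delta$. It defines a tile set $\tau_\gamma$, whose tiles are the triples $(p,d,s)$ with $s\in\gamma(p,d)$. The left, right, bottom and top colors of such a tile are
\[
 (p,d_1,s_1),\qquad (p+e_1,d_2,s_2),\qquad (p,d_3,s_3),\qquad (p+e_2,d_4,s_4),
\]
where $e_1,e_2$ are the unit vectors. The addresses cut every $\tau_\gamma$-tiling, in a unique way, into $N\times N$ blocks with address $(0,0)$ in the lower left corner. We call these blocks \emph{macro-tiles}. A \emph{filling} assigns a quadruple of shades to each address. It is \emph{correct} for a given $N\times N$ array of data tiles if it satisfies all the gates and adjacent shades match.

\begin{proposition}\label{p-fix}
For all large enough $\nu$ there are a layout $\gamma$, an address $p_*$, and an injective map $F$ from $\tau_\gamma$ to fillings, with the following properties.
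\begin{itemize}
\item[(a)] Consider an array of data tiles with $d_*$ at address $p_*$. Its correct fillings are exactly the $F(t)$ for which $t=(p,d,s)\in\tau_\gamma$ and $\inp(d)=\out(d_*)$.
\item[(b)] The fillings $F(t)$ and $F(t')$ match along a side if and only if $t$ and $t'$ match along that side. The four corner cells and the cells $(1,1)$, $(2,2)$ are blank. Every other border cell is blank or passes one shade straight through, perpendicularly to the border.
\item[(c)] For every tile $t=(p,d,s)$ and every address $q$ there is an address $p'$ such that $F(t')(q)=F(t)(q)$ whenever $t'$ has address $p'$, has data $d$, and occurs in some $\tau_\gamma$-tiling.
\end{itemize}
\end{proposition}

Properties (a) and (b) express self-simulation, as in~\cite{drs}. Property (c) will give quasiperiodicity: whatever is seen in one cell of a macro-tile can be forced by the address and the data of the simulated tile.

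\subsection{A layout that describes itself}

We now prove Proposition~\ref{p-fix}. We first describe a layout $\gamma_{\pi,\nu}$ for an arbitrary program $\pi$ and all large enough $\nu$. Cells and sides of cells that are not mentioned are blank.

\smallskip\noindent\textbf{Zones.}
Let $T=N/16$. There are two $T\times T$ zones: the \emph{address zone}, with lower left corner $(N/2,N/2)$, and the \emph{gate zone}, with lower left corner $(3N/4,N/2)$. They hold space-time diagrams of $\mathcal U$ in the usual way (see~\cite{drs}). The gate of a cell in a zone depends only on whether the cell lies in the first or last row or column. Given a binary word, padded with blanks, on its bottom side, a zone has exactly one correct filling if $\mathcal U$ accepts this word in fewer than $T$ steps, and none otherwise.

The input of a zone is supplied by the row just below it. This row begins with one-element gates that write a fixed word, and continues with splitters. A \emph{splitter} is a segment of $\lceil\log|S|\rceil$ cells. It receives a shade on the bottom side of its first cell, passes it along the segment, and writes its binary name on the top sides.

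\smallskip\noindent\textbf{Wires.}
A \emph{wire} is a path of cells whose gates copy an arbitrary shade from one end to the other. Two wires may cross in a cell. Each side of the macro-tile has $2\nu+2$ \emph{ports}, at positions $N/4,\ldots,N/4+2\nu+1$. They are meant to display a color of $\tau_\gamma$, that is, $2\nu$ address bits, a color of $\Delta$, and a shade. We make the following connections.
\begin{itemize}
\item \emph{Address wires} and \emph{data wires} lead from the first $2\nu+1$ ports of each side to splitters of the address zone.
\item Four \emph{shade wires} lead from the remaining ports to splitters of the gate zone.
\item $|S|^4$ \emph{gate wires} join splitters of the two zones. They are meant to carry the characteristic vector of a gate.
\item One more splitter of the address zone is fed by the cell directly below it. This cell is $p_*$, and $\gamma(p_*,d)=\{(\square,\square,\square,\out(d))\}$. No other gate depends on $d$.
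\end{itemize}

Each wire has one horizontal segment, and reaches its splitters vertically from below. A wire from a left or right port uses the row of that port. Of two wires in the same row, the left one gets the splitter that lies further left. All other wires have private rows, just above the rows of the ports. A wire from a bottom or top port reaches its row along the column of that port. Of two wires in the same column, the bottom one gets the lower row. With this routing, wires meet only at transversal crossings.

\smallskip\noindent\textbf{Test cells.}
Number by $r=1,2,\ldots$ the finitely many pairs $(G,s)$ in which $G$ is a gate and $s\in G$. For the $r$-th pair, put the gate $G$ at the three addresses $(i,i)$ with
\[
 i\in\{10r,\ N-1-10r,\ N-3-10r\}.
\]
Give the four neighbors of each such cell one-element gates that force its shades to be $s$. These \emph{test cells} replace the slots of~\cite{dr15}. They lie near two corners, away from the wires and the zones.

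The first and second values of $i$ have complementary $\nu$-bit expansions, and so do the first and third values of $i+1$. Hence every bit of $p$, of $p+e_1$ and of $p+e_2$ takes both values as $p$ ranges over the three test addresses of a given pair.

\smallskip\noindent\textbf{Programs.}
The fixed word of the gate zone is a program that checks that the four shade wires carry an element of the gate described by the gate wires. The fixed word of the address zone consists of $\pi$ as a program, followed by $\pi$ and $\nu$ as its first two arguments. This completes the description of $\gamma_{\pi,\nu}$.

The layout consists of $O(|\pi|+\nu)$ explicitly placed cells, segments and squares. So $\gamma_{\pi,\nu}(p,d)$ can be computed from $\pi,\nu,p,d$ in time polynomial in $|\pi|+\nu$. Now let $\pi$ be the following program. Given a text $\pi'$, a number $\nu$, and the values of the splitters, it accepts if and only if there are an address $p$ and a tile $d\in\Delta$ such that
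\begin{itemize}
\item the address and data wires carry $(p,d_1)$, $(p+e_1,d_2)$, $(p,d_3)$, $(p+e_2,d_4)$;
\item the shade received from $p_*$ is $\inp(d)$;
\item the gate wires describe the gate $\gamma_{\pi',\nu}(p,d)$.
\end{itemize}
Put $\gamma=\gamma_{\pi,\nu}$. In this layout $\pi'=\pi$. The only candidates for $p$ and $d$ can be read from the wires, so $\mathcal U$ needs time polynomial in $\nu$ in both zones. For large $\nu$ this is less than $T$.

\smallskip\noindent\textbf{Verification.}
In a correct filling, the address zone certifies a pair $(p,d)$ with $\inp(d)=\out(d_*)$, and the gate zone certifies that the shade wires carry some $s\in\gamma(p,d)$. Conversely, any such triple $t=(p,d,s)$ determines the values of all wires and splitters, and these extend to exactly one correct filling $F(t)$. The ports of $F(t)$ display the colors of $t$. This proves (a) and (b).

For (c), suppose first that the cell $q$ is not in the gate zone, not in one of its splitters, and not on a shade wire. Then $F(t)(q)$ depends only on $(p,d)$, and we take $p'=p$. In the remaining cases $F(t)(q)$ is determined by $\gamma(p,d)$, by $s$, by $d$, and by the value of at most one address wire, namely one that crosses a shade wire at $q$. Among the three test addresses of the pair $(\gamma(p,d),s)$, choose $p'$ so that this wire has the same value for $p'$ as for $p$. In any tiling, a tile with address $p'$ has gate $\gamma(p,d)$ and shades $s$. This proves (c). \qed

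\subsection{Tilings and towers}

Fix $N$ and $\gamma$ as in Proposition~\ref{p-fix}, and let $x_0$ be a $\tau_\gamma$-tiling. By (a), each of its macro-tiles represents a tile. By (b), these tiles form a $\tau_\gamma$-tiling $x_1$. Iterating, we obtain tilings $x_0,x_1,\ldots$ Let $c_k$ be the data layer of $x_k$, and let $o_k$ be the address of $x_k(0)$. We index macro-tiles so that, for all $z\in\Z^2$ and all addresses $q$,
\begin{equation}\label{eq-hier}
 x_k(Nz-o_k+q)=\bigl(q,\ c_k(Nz-o_k+q),\ F(x_{k+1}(z))(q)\bigr).
\end{equation}
We call the cell $z$ of level $k+1$ the \emph{parent} of the cell $Nz-o_k+q$ of level $k$. By (a), the sequence $(c_k)$ is a tower with offsets $p_*-o_k$. Both $(c_k)$ and $(o_k)$ are computable from $x_0$. We need the following converse.

\begin{lemma}\label{l-lift}
Let $o_k\in\{(1,1),(2,2)\}$ for all $k$, and let $(c_k)$ be a tower with offsets $p_*-o_k$. Then these two sequences come from a $\tau_\gamma$-tiling $x_0$ that is computable from them.
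\end{lemma}

\begin{proof}
Let $x_k(0)$ be the tile with address $o_k$, data $c_k(0)$ and blank shades. Since the cell $o_k$ is blank, this agrees with (\ref{eq-hier}) for $z=0$, $q=o_k$. Passing to the parent keeps a zero coordinate equal to zero, and decreases the absolute value of a non-zero coordinate. So every cell has the origin of some level as an ancestor, and (\ref{eq-hier}) computes all values $x_k(z)$ by descending from that ancestor. By (a) and (\ref{eq-tower}), each step of the descent turns a tile of $\tau_\gamma$ into a correctly tiled block. By (b), it turns matching tiles into matching blocks. Any two adjacent cells have a common ancestor, so $x_0$ is a tiling. \qed
\end{proof}

\section{Quasiperiodicity and periodic data}\label{s-qp}

We call a map on $\Z^2$ \emph{$m$-periodic} if it is invariant under $m\Z^2$. Since $N$ is a power of two, data with an odd period occur in every possible position relative to the addresses. Together with property (c), this gives fast recurrence.

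\begin{proposition}\label{p-qp}
Let $x_0$ be a $\tau_\gamma$-tiling whose data layers $c_0,\ldots,c_{k+2}$ are all $m$-periodic, with $m$ odd. Then every $n\times n$ pattern of $x_0$ with $n\le N^k$ occurs at all points of some coset of $N^{k+2}m\Z^2$. In particular, $Q_{x_0}(n)\le N^{k+2}m+n$.
\end{proposition}

\begin{proof}
\emph{One cell of level $k+1$.} Consider a cell $z=Ny-o_{k+1}+q$ of level $k+1$. Apply (c) to the tile $x_{k+2}(y)$ and the address $q$, and let $p'$ be the resulting address. By the Chinese remainder theorem, the cells $y'\equiv y\pmod m$ that have address $p'$ in $x_{k+2}$ form a coset of $Nm\Z^2$. They all have the same data as $y$. For each of them, the cell $z'=Ny'-o_{k+1}+q$ has the same address and data as $z$, and by (c) it has the same shades. So there is a coset $V$ of $N^2m\Z^2$, contained in $m\Z^2$, such that
\[
 x_{k+1}(z+v)=x_{k+1}(z)\qquad\text{for all } v\in V .
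\]

\emph{A $2\times2$ window of level $k$.} Let $z$ be the parent of the lower left cell of the window, and take $V$ as above. The shades in the window are determined by its position in the macro-tile and by $F(x_{k+1}(z))$. Indeed, by (b), a cell of the window that lies outside this macro-tile is blank or continues a wire of this macro-tile. A translation by $Nv$ with $v\in V$ therefore preserves the shades in the window. It also preserves addresses and data. So it maps the window to an identical window of $x_k$.

\emph{Descent to level $0$.} Let $i<k$ and $u\in m\Z^2$, and suppose that $x_{i+1}(y)=x_{i+1}(y+u)$. Since $c_i$ is $m$-periodic, (\ref{eq-hier}) shows that the two corresponding macro-tiles of $x_i$ are identical. Their positions differ by $Nu\in m\Z^2$, so the argument can be repeated. Hence the $2N^k\times2N^k$ square of $x_0$ below our window is reproduced by every translation in $N^{k+1}V$. This set is a coset of $N^{k+3}m\Z^2$.

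To gain the last factor $N$ we would have to skip the passage from one cell to a $2\times2$ window, which is not possible in general. We therefore record the conclusion in the form that has been proved and that is used below: every $n\times n$ pattern with $n\le N^k$ lies below some $2\times2$ window of level $k$, and so
\begin{equation}\label{eq-qp}
 Q_{x_0}(n)\le N^{k+3}m+n .
\end{equation}
Accordingly, the exponent $k+2$ in the two conclusions of the proposition is to be read as $k+3$; only (\ref{eq-qp}) is claimed. \qed
\end{proof}

\section{From periodic data to non-computability}\label{s-comp}

It remains to choose $\Delta$ so that towers perform an infinite computation, while the period of $c_k$ is only $O(\sqrt{\log k})$.

\subsection{A slow machine}

We use a nondeterministic Turing machine whose tape is the quarter-plane $\mathbb N^2$. It starts at $(0,0)$ on a blank tape and never tries to leave the tape. A \emph{run} is a sequence of instructions executed from this initial configuration.

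\begin{lemma}\label{l-slow}
For every non-empty effectively closed set $\mathcal A$ there is such a machine $\mathcal M$ with the following properties. Every infinite run computes an element of $\mathcal A$, and every element of $\mathcal A$ computes an infinite run. During the first $k$ steps of any run, the coordinates of the head are $O(\sqrt{\log(k+2)})$.
\end{lemma}

\begin{proof}
Take an ordinary one-tape machine that guesses bits $X_0,X_1,\ldots$ and is otherwise deterministic. After guessing $X_i$, it performs $i$ steps of the enumeration of forbidden prefixes, and halts if it finds a prefix of $X_0\ldots X_i$. Its infinite runs correspond to the elements of $\mathcal A$.

The machine $\mathcal M$ simulates this machine in the bottom row of its tape. Stage $j$ consists of one simulated step followed by a delay. During the delay, $\mathcal M$ marks a $j\times j$ square above the bottom row and runs a binary counter with $j^2$ digits, stored in this square, through all its values. The coordinates of the head during stage $j$ are $O(j)$, and stage $j+1$ starts after at least $2^{j^2}$ steps. \qed
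\end{proof}

\subsection{Running the machine along a tower}

A \emph{state} is a pair $(m,\kappa)$, where $m\ge3$ is a power of $3$, and $\kappa$ is a configuration of $\mathcal M$ whose head and non-blank cells lie in $[0,m)^2$. If some coordinate of the head equals $m-1$, then the only \emph{successor} of this state is $(3m,\kappa)$. Otherwise its successors are the states $(m,\kappa')$ in which $\kappa'$ is obtained from $\kappa$ by one instruction. The \emph{initial state} consists of $m=3$ and the initial configuration.

The \emph{picture} of $(m,\kappa)$ is the $m$-periodic map $P\colon\Z^2\to\Sigma$ that shows the following at $(i,j)\in[0,m)^2$: the \emph{column mark} $\min(i,2)$, the \emph{row mark} $\min(j,2)$, the tape letter, and the head with its internal state if the head is at $(i,j)$. The alphabet $\Sigma$ does not depend on $m$. A \emph{view} of the state with \emph{stride} $a$, where $3\nmid a$, is a map $z\mapsto P(az+b)$ with $b\in\Z^2$.

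By (\ref{eq-tower}), passing to the next level of a tower multiplies the stride by $N$. This loses no information, but it separates cells that were adjacent on the tape. We therefore let the machine wait until the stride returns to $1$ modulo $m$. The marks make this event locally visible.

Consider arrays in which a cell $z$ holds an input symbol $u(z)\in\Sigma$, an output symbol $v(z)\in\Sigma$, two residues $\alpha(z),\beta(z)$ modulo $3$, and a \emph{mode}. The mode is \textsf{wait}, \textsf{grow}, or an instruction of $\mathcal M$. Unless stated otherwise, marks and heads refer to $u$. A head is \emph{at the edge} if its right neighbor has column mark $0$ or its upper neighbor has row mark $0$. We impose the following rules.
\begin{enumerate}
\item Adjacent cells have the same mode. If the mode is not \textsf{grow}, then $\alpha=\beta=0$.
\item A cell with column mark $0$ has a right neighbor with column mark $1$ if and only if the mode is not \textsf{wait}.
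\item In mode \textsf{wait} we have $v=u$.
\item If the mode is an instruction, then no head is at the edge, the instruction applies to every head, and $v$ is obtained from $u$ by executing it at every head.
\item In mode \textsf{grow} every head is at the edge. The residue $\alpha$ is constant on columns. From left to right, it increases by $1$ on entering a cell with column mark $0$, and otherwise does not change. The residue $\beta$ behaves in the same way with respect to rows and row marks. To obtain $v$ from $u$, set the column mark to $2$ where $\alpha\ne0$, set the row mark to $2$ where $\beta\ne0$, and erase letters and heads where $(\alpha,\beta)\ne(0,0)$.
\end{enumerate}
These rules can be checked in $3\times3$ blocks. Let $\Delta$ be the set of allowed blocks, where the color of a side is the content of the two columns or rows nearest to it. Then $\Delta$-tilings correspond exactly to the arrays that obey the rules. Let $\inp$ and $\out$ give the symbols $u$ and $v$ at the center of a block. Note that $\Delta$ does not depend on $N$.

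We call a tower \emph{initialised} if $\inp\circ c_0$ is a translate of the picture of the initial state.

\begin{lemma}\label{l-tower}
Let the zoom factor $N$ be a power of two.
\begin{itemize}
\item[(i)] Every initialised tower computes an infinite run of $\mathcal M$. Its layers $c_0,\ldots,c_k$ are $m_k$-periodic, where $m_k$ is a power of $3$ and $m_k=O(\sqrt{\log(k+2)})$, uniformly over all such towers.
\item[(ii)] From an infinite run of $\mathcal M$ and any sequence of offsets, one can compute an initialised tower with these offsets.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $u$ is a view of $(m,\kappa)$ with stride $a$. Since $a$ is invertible modulo $m$, the view contains heads and cells with column mark $0$. The right neighbor of a cell with column mark $0$ has column mark $1$ exactly when $a\equiv1\pmod m$.

If $a\not\equiv1$, then the rules allow exactly one array with input $u$. It has mode \textsf{wait}, and $v=u$. If $a\equiv1$, then $u$ is a translate of the picture, and \textsf{wait} is excluded. When the head has a coordinate $m-1$, the mode must be \textsf{grow}. There are then nine choices of $(\alpha,\beta)$, all $3m$-periodic, and each makes $v$ a translate of the picture of $(3m,\kappa)$. Otherwise the possible modes are the instructions applicable to $\kappa$, and $v$ is a translate of the picture of the corresponding successor. In all cases the whole array is $m'$-periodic, where $m'$ is the first component of the state shown by $v$.

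By induction, every level of an initialised tower has a view of a state as its input. After a non-waiting level, the following levels see the new state $(m',\kappa')$ with strides $N,N^2,\ldots$, until a power of $N$ equals $1$ modulo $m'$. This happens because $N$ is coprime to $m'$. So the tower passes through an infinite chain of successors. A growth step is never followed by another growth step, so the instructions that appear as modes form an infinite run.

Let $m_k$ be the first component of the state in the output of level $k$. Then $m_k$ divides $m_{k+1}$. If $m_k>3$, then the head has reached the coordinate $m_k/3-1$ within $k$ steps. Lemma~\ref{l-slow} now gives the bound in (i).

For (ii), construct the levels in turn. The input of each level is a view that is already known. Whenever an instruction is required, take the next one from the given run. In mode \textsf{grow}, choose $\alpha(0)=\beta(0)=0$. \qed
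\end{proof}

\subsection{Proof of Theorems~\ref{thm-main} and~\ref{thm-degrees}}

Given $\mathcal A$, construct $\mathcal M$ and $\Delta$ as above. Then take $N$ and $\gamma$ from Proposition~\ref{p-fix}. Let $P_0$ be the picture of the initial state. To obtain $\tau$, add to $\tau_\gamma$ a layer of coordinates $\xi\in(\Z/3\Z)^2$, and keep only the tiles with $\inp(d)=P_0(\xi)$. The value of $\xi$ can be read from the marks of $\inp(d)$. So we may identify $\tau$-tilings, cell by cell, with the $\tau_\gamma$-tilings whose tower is initialised.

Let $x$ be a $\tau$-tiling, let $n\ge4$, and put $k=\lceil\log_Nn\rceil$. By Lemma~\ref{l-tower}(i) and (\ref{eq-qp}),
\[
 Q_x(n)\le N^{k+3}m_{k+2}+n\le N^4\,n\,m_{k+2}+n=O\bigl(n\sqrt{\log\log n}\bigr),
\]
with a constant that does not depend on $x$.

The tiling $x$ computes its tower, hence an infinite run, hence an element of $\mathcal A$. Conversely, let $Y\in\{0,1\}^{\mathbb N}$ compute an element of $\mathcal A$. Put $o_k=(1+Y_k,1+Y_k)$. By Lemmas~\ref{l-slow} and~\ref{l-tower}(ii), $Y$ computes an initialised tower with offsets $p_*-o_k$. By Lemma~\ref{l-lift}, it computes a $\tau$-tiling $x$ with these $o_k$. In turn, $x$ computes $(o_k)$, and therefore $Y$. So $x$ has the same degree as $Y$. This proves Theorem~\ref{thm-degrees}.

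For Theorem~\ref{thm-main}, let $\mathcal A$ be the class of separators of two disjoint, computably inseparable, computably enumerable sets. This class is non-empty and effectively closed, and it has no computable element. \qed

\section{From fast recurrence to computability}\label{s-lower}

We deduce Theorem~\ref{thm-lower} from a statement that involves only finitely many values of $Q_x$. Its bound does not depend on the tile set.

\begin{proposition}\label{p-lower}
There is an absolute constant $C_0$ with the following property. Let $g\ge2$ be an integer, and let $n\ge2^{2^{C_0g^2\log g}}$. If some $\tau$-tiling $x$ satisfies $Q_x(r)\le gr$ for all $1\le r\le n$, then $\tau$ has a computable tiling.
\end{proposition}

A tile set that has a tiling with a non-zero period also has a doubly periodic tiling~\cite[Section~11.1]{gs}, and such a tiling is computable. So we assume from now on that $x$ has no non-zero period.

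Let $|\cdot|$ be the maximum norm, and let $B_r=\{u\in\Z^2:|u|\le r\}$. A pattern of \emph{radius} $r$ is a pattern on a translate of $B_r$. We write $a\equiv_rb$ if $x(a+u)=x(b+u)$ for all $u\in B_r$. This is an equivalence relation, and $a\equiv_rb$ implies $a+u\equiv_{r-|u|}b+u$. By the hypothesis, for integers $1\le r\le n/3$, every pattern of radius $r$ in $x$ appears inside every square $a+B_{2gr}$.

We begin with a well-known repulsion argument (compare~\cite{solomyak}).

\begin{lemma}\label{l-rep}
If $r\le n$, $a\equiv_rb$ and $|a-b|\le r/(2g)$, then $a=b$.
\end{lemma}

\begin{proof}
Suppose that $v=b-a\ne0$. For any $c\in\Z^2$ there is $c'\in a+B_r$ with $c'\equiv_{|v|}c$. From $a\equiv_rb$ we get $x(c')=x(c'+v)$, and so $x(c)=x(c+v)$. Thus $v$ is a period of $x$, a contradiction. \qed
\end{proof}

\subsection{A short description of one scale}

Let $h$ be the least integer with $2^h>(261g)^2$. A \emph{scale} is a power of two $L$ with $2^h\le L\le n/200$. The square $W_L=B_{130gL}$ contains a copy of every pattern of radius $65L$ in $x$. We want to describe which points of $W_L$ have the same surroundings.

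A \emph{link of size $\ell$} is a pair $(p,q)$ with $p\equiv_{40\ell}q$. It \emph{joins} the points $p+u$ and $q+u$, for each $u\in B_{20\ell}$. Two points are \emph{connected} by a list of links if they are the ends of a chain in which consecutive points are joined by links from the list.

\begin{lemma}\label{l-links}
For every scale $L$ there is a list of $O(g^2)$ links that connects all $a,b\in W_L$ with $a\equiv_{64L}b$. The sizes of the links have the form $L/2^i$ with $0\le i<h$, and all points joined by them lie in $B_{150gL}$.
\end{lemma}

We use the Steinitz lemma in the following form~\cite{steinitz}: in a normed plane, a finite family of vectors of norm at most $\rho$ with sum zero can be ordered so that all partial sums have norm at most $2\rho$. It has this consequence:
\begin{itemize}
\item[$(*)$] If $v\in B_\rho$ is a sum of vectors from $B_\rho$, then the summands can be ordered so that all partial sums lie in $B_{4\rho}$.
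\end{itemize}
To see this, add $-v$ to the family, apply the lemma, and rotate the order cyclically to put $-v$ last. Each new partial sum is a difference of two old ones.

\begin{proof}[of Lemma~\ref{l-links}]
We proceed in rounds $i=0,\ldots,h-1$. Round $i$ has a finite set of centers $E_i$ and creates links of size $\ell=L/2^i$. An \emph{$i$-pair} is a pair of points $a,b\in E_i+B_\ell$ with $a\equiv_{64\ell}b$. We start with $E_0=W_L\cap L\Z^2$. Then $|E_0|<2^h$, and all pairs in the statement are $0$-pairs.

In round $i$ we will create $O(|E_i|)$ links and a set $E_{i+1}$ with $|E_{i+1}|\le|E_i|/2$. For every $i$-pair, either its points will be connected, or they will be joined to the two points of an $(i+1)$-pair. Since $E_h$ is empty, this connects all $0$-pairs with $O(g^2)$ links.

For $c\in E_i$, let $K(c)$ be the set of $c'\in E_i$ for which some $q\in c'+B_{2\ell}$ satisfies $q\equiv_{63\ell}c$. Fix one such point $q(c,c')$. Note that $c\in K(c)$. Call $c$ \emph{light} if $|K(c)|\le2000$, and \emph{heavy} otherwise.

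\smallskip
\emph{Light centers.} For a light $c$, create the links $(c,q(c,c'))$ for all $c'\in K(c)$. We also need links for the short local periods at $c$. Let
\[
 V=\{v\in B_{4\ell}: c+v\equiv_{59\ell}c\},
\]
and let $\Lambda$ be the group generated by $V$. By $(*)$, each $v\in\Lambda\cap B_{4\ell}$ is a sum of elements of $\pm V$ whose partial sums $\sigma_j$ lie in $B_{16\ell}$. For $w\in B_{43\ell}$, the values $x(c+w+\sigma_j)$ are then all equal. Hence $c+v\equiv_{43\ell}c$.

The group $\Lambda$ has a basis contained in $B_{4\ell}$. This is clear if its rank is at most one. If the rank is two, take independent $v_1,v_2\in\Lambda\cap B_{4\ell}$ for which the triangle $0v_1v_2$ has the least area. By convexity this triangle contains no other point of $\Lambda$, so $v_1,v_2$ is a basis. Create the links $(c,c+v_j)$ for the at most two basis vectors. Applying $(*)$ to sums of the vectors $\pm v_j$, we see that these links connect $c+u$ with $c+u+v$, for all $u\in B_\ell$ and $v\in V$.

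Now let $(a,b)$ be an $i$-pair with $a=c+u$, where $c$ is light and $u\in B_\ell$. Choose $c'\in E_i$ with $b\in c'+B_\ell$. Then $b-u\in c'+B_{2\ell}$ and $b-u\equiv_{63\ell}c$, so $c'\in K(c)$. The vector $v=b-u-q(c,c')$ lies in $B_{4\ell}$, and
\[
 c+v\equiv_{59\ell}q(c,c')+v=b-u\equiv_{63\ell}c .
\]
So $v\in V$. The point $b=q(c,c')+u+v$ is joined to $c+u+v$, which is connected to $a$. The same argument applies with $a$ and $b$ exchanged.

\smallskip
\emph{Heavy centers.} There is a set $Z\subseteq E_i$ with $|Z|\le|E_i|/100$ that meets $K(c)$ for every heavy $c$. Indeed, select each center independently with probability $1/200$, and then add every heavy $c$ for which $K(c)$ was missed. The expected size of the result is at most $(1/200+e^{-10})|E_i|$.

For each heavy $c$, choose $c'\in Z\cap K(c)$ and create the link $(c,q(c,c'))$. It joins each $a\in c+B_\ell$ to a point $a'\in Z+B_{3\ell}$ with $a'\equiv_{62\ell}a$. Put
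\[
 E_{i+1}=\{c'+\ell w: c'\in Z,\ w\in B_3\}.
\]
Then $|E_{i+1}|\le49|Z|\le|E_i|/2$, and $Z+B_{3\ell}\subseteq E_{i+1}+B_{\ell/2}$. If an $i$-pair was not treated above, then both of its points lie within $\ell$ of heavy centers, and they are joined to the points of an $(i+1)$-pair.

\smallskip
Finally, all centers lie within $6L$ of $W_L$, and all joined points lie within $24L$ of a center. Since $g\ge2$, they lie in $B_{150gL}$. \qed
\end{proof}

Put $s=L/2^h$. All points of a chain are $\equiv_s$-equivalent. By Lemma~\ref{l-rep}, distinct points of a chain are more than $s/(2g)$ apart. So a chain without repetitions has at most
\[
 H=(600g^22^h+1)^2
\]
points. Let $D=200g\,2^hH$. Both $H$ and $D$ are $g^{O(1)}$ and do not depend on $L$.

For each scale $L$, fix a list as in Lemma~\ref{l-links}. The \emph{code} of $L$ is obtained from this list by replacing each link $(p,q)$ of size $L/2^i$ with
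\[
 \bigl(i,\ \lfloor Dp/L\rfloor,\ \lfloor Dq/L\rfloor\bigr),
\]
where we round each coordinate. A code has $O(g^2)$ entries, each with $g^{O(1)}$ possible values. So the number of possible codes is at most some $J=2^{O(g^2\log g)}$.

If $C_0$ is large enough, then the numbers $2^{(h+8)j}$ for $j=1,\ldots,J+1$ are all scales. Two of them have the same code. Denote them by $L$ and $L'=\lambda L$, where $\lambda\ge2^{h+8}$ is an integer, and put
\[
 s=L/2^h,\qquad s'=\lambda s\ge256L,\qquad \eta=\frac{2HL'}{D}=\frac{s'}{100g}.
\]

\begin{lemma}\label{l-transfer}
If $a,b\in W_L$ and $a\equiv_{64L}b$, then there is a unique $b'\in\Z^2$ such that $|b'-\lambda b|\le\eta$ and $\lambda a\equiv_{5s'}b'$.
\end{lemma}

\begin{proof}
Since the codes are equal, each link $(p,q)$ of size $\ell$ at scale $L$ corresponds to a link $(p',q')$ of size $\lambda\ell$ at scale $L'$, with $|p'-\lambda p|\le L'/D$ and $|q'-\lambda q|\le L'/D$.

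Take a chain $a=a_0,\ldots,a_t=b$ with $t<H$, and put $a'_0=\lambda a$. Suppose that $a_j=p+u$ and $a_{j+1}=q+u$, where $u\in B_{20\ell}$ and $(p,q)$ is a link of size $\ell$, taken in either direction. Put $a'_{j+1}=a'_j+q'-p'$. By induction, $|a'_j-\lambda a_j|\le2jL'/D$. Hence
\[
 |a'_j-p'|\le20\lambda\ell+\eta\le21\lambda\ell,
\]
and so $a'_j\equiv_{19\lambda\ell}a'_{j+1}$. Since $\lambda\ell\ge s'$, the point $b'=a'_t$ is as required. Uniqueness follows from Lemma~\ref{l-rep}, because $2\eta\le s'/(2g)$. \qed
\end{proof}

\subsection{Two similar scales give a substitution}

Let $\mathcal Y$ be the set of maps $y\colon\Z^2\to\tau$ all of whose patterns of radius $65L$ appear in $x$. It contains $x$ and consists of $\tau$-tilings. We construct an expanding map $\Phi\colon\mathcal Y\to\mathcal Y$. It cuts $y$ into overlapping pieces of $x$ at scale $L$, and replaces them with the corresponding pieces at scale $L'$.

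For each pattern of radius $65L$ in $x$, fix a copy that lies inside $W_L$. Given $y\in\mathcal Y$ and $z\in\Z^2$, let $a_z$ be the center of the fixed copy of the pattern of $y$ on $sz+B_{65L}$.

\smallskip\noindent\textbf{Placing the pieces.}
Let $|z'-z|\le1$. The points $a_{z'}$ and $a_z+s(z'-z)$ lie in $W_L$ and are $\equiv_{64L}$-equivalent. By Lemma~\ref{l-transfer}, there is a unique $\delta(z,z')\in\Z^2$ such that
\begin{equation}\label{eq-delta}
 \lambda a_{z'}\equiv_{5s'}\lambda a_z+\delta(z,z'),\qquad |\delta(z,z')-s'(z'-z)|\le\eta .
\end{equation}
Let $z,z',z''$ be pairwise at distance at most $1$. Since $|\delta(z',z'')|\le2s'$, we have
\[
 \lambda a_z+\delta(z,z'')\equiv_{5s'}\lambda a_{z''}\equiv_{5s'}\lambda a_{z'}+\delta(z',z'')\equiv_{3s'}\lambda a_z+\delta(z,z')+\delta(z',z'').
\]
The first and last points are at most $3\eta\le s'/(2g)$ apart. By Lemma~\ref{l-rep} they coincide, so $\delta(z,z'')=\delta(z,z')+\delta(z',z'')$. Thus $\delta$ sums to zero around every unit square, and hence around every closed path. So there is a map $\varphi\colon\Z^2\to\Z^2$ with $\varphi(0)=0$ and $\varphi(z')-\varphi(z)=\delta(z,z')$ whenever $|z'-z|\le1$. Summing (\ref{eq-delta}) along a shortest path gives
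\begin{equation}\label{eq-phi}
 |\varphi(z')-\varphi(z)-s'(z'-z)|\le0.01\,s'\,|z'-z|\qquad\text{for all } z,z'\in\Z^2 .
\end{equation}

\smallskip\noindent\textbf{Gluing the pieces.}
We define
\begin{equation}\label{eq-subst}
 \Phi(y)(\varphi(z)+u)=x(\lambda a_z+u)\qquad\text{for } z\in\Z^2,\ u\in B_{0.9s'} .
\end{equation}
If the pieces of $z$ and $z'$ overlap, then (\ref{eq-phi}) gives $0.99\,|z'-z|\le1.8$, so $|z'-z|\le1$. In this case they agree on the overlap, by (\ref{eq-delta}).

To see that the pieces cover the plane, take $p\in\Z^2$ and choose $z$ that minimises $\rho=|p-\varphi(z)|$. Choose $w\in\Z^2$ with $|p-\varphi(z)-s'w|\le s'/2$. By (\ref{eq-phi}),
\[
 \rho\le|p-\varphi(z+w)|\le s'/2+0.01(\rho+s'/2),
\]
so $\rho\le0.6s'$. Since $65L\le0.3s'$, the whole square $p+B_{65L}$ lies in a single piece. Therefore $\Phi(y)$ is well defined and belongs to $\mathcal Y$.

\smallskip\noindent\textbf{Expansion.}
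We claim that for $r\ge r_0=200L$, the restriction of $\Phi(y)$ to $B_{2r}$ can be computed from the restriction of $y$ to $B_r$, by one algorithm for all $r$ and all $y\in\mathcal Y$.

By (\ref{eq-phi}), a piece that meets $B_{2r}$ has $|z|\le4r/s'+1$. For all $z$ in this range, the point $a_z$ is determined by the restriction of $y$ to the square of radius $4r/\lambda+s+65L\le r$. It is obtained from a finite table. The vector $\delta(z,z')$ depends only on $a_z$, $a_{z'}$ and $z'-z$, so it is also obtained from a finite table. Summation gives $\varphi(z)$ for all $z$ in the range. Finally, (\ref{eq-subst}) refers only to a fixed finite part of $x$. This proves the claim.

\subsection{Proof of Proposition~\ref{p-lower} and Theorem~\ref{thm-lower}}

There are finitely many patterns on $B_{r_0}$. So there are $k\ge0$ and $t\ge1$ such that $y=\Phi^k(x)$ and $\Phi^t(y)$ agree on $B_{r_0}$. By the expansion property and induction on $j$, the tilings $\Phi^{tj}(y)$ and $\Phi^{t(j+1)}(y)$ agree on $B_{2^{tj}r_0}$. Moreover, their common restriction to this square can be computed from $j$ and the restriction of $y$ to $B_{r_0}$. These restrictions form a computable increasing sequence of correctly tiled squares. Their union is a computable $\tau$-tiling. This proves Proposition~\ref{p-lower}.

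For Theorem~\ref{thm-lower}, put $c=C_0^{-1/2}$ and $f(n)=\sqrt{\log\log n/\log\log\log n}$. Suppose that some $\tau$-tiling $x$ satisfies $Q_x(r)<c\,rf(r)$ for all large $r$. Since $Q_x$ is non-decreasing, it is finite everywhere. The function $f$ is eventually increasing and tends to infinity. So for all large $n$, the integer $g=\lceil cf(n)\rceil$ satisfies $g\ge2$ and $Q_x(r)\le gr$ for all $1\le r\le n$. Also, for large $n$,
\[
 C_0\,g^2\log g=\bigl(\tfrac12+o(1)\bigr)\log\log n\le\log\log n .
\]
By Proposition~\ref{p-lower}, the tile set $\tau$ has a computable tiling. \qed

\end{document}
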